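# Hamilton decompositions of regular bipartite digraphs without sparse cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every large regular bipartite digraph with no sparse cut has a Hamilton decomposition. In particular, for every $c>1/4$, every large $cN$-regular bipartite oriented graph on $2N$ vertices has one. The constant $1/4$ is optimal, and the case $c=1/2$ is Jackson's conjecture. Without bipartiteness we lose only a bounded number of Hamilton cycles. We also prove the conjecture of Liebenau and Pehova on approximate decompositions at the exact threshold $d>N/4$.

## 1. Introduction

Digraphs have no loops or parallel edges, and oriented graphs also have no 2-cycles. A digraph is *$d$-regular* if all in- and outdegrees equal $d$.

### Previous results

Liebenau and Pehova [8] proved the following for fixed $c,\varepsilon$ and large $N$.

- If $c>1/2$, every $cN$-regular bipartite digraph on $2N$ vertices has $(1-\varepsilon)cN$ edge-disjoint Hamilton cycles.
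- If $c>1/4$, every $cN$-regular bipartite oriented graph on $2N$ vertices has $(1-\varepsilon)cN$ edge-disjoint *almost spanning* cycles.

They conjectured [8, Conjecture 4.2] that in the oriented case there is an approximate decomposition into Hamilton cycles for every degree $d>N/4$.

The strongest related results that I know are these.

- Granet [4] found Hamilton decompositions of large regular bipartite tournaments (Jackson's conjecture) and of dense regular bipartite robust outexpanders. The latter include the bipartite digraphs with $c>1/2$.
- Kühn and Osthus [6] found Hamilton decompositions of dense regular robust outexpanders. These include $n$-vertex regular oriented graphs with $d\ge(3/8+\varepsilon)n$.
- Lo, Patel and Yıldız [9] found one Hamilton cycle in large regular oriented graphs with $n\le 4d+1$.
- Di Braccio, Lada, Patel, Pehova and Skokan [2] found $(1-o(1))d$ edge-disjoint Hamilton cycles in $d$-regular tripartite tournaments. These need not have a Hamilton decomposition [4].

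### New results

A graph or digraph on $V$ is *$\alpha$-cut-dense* if $e(X,V\setminus X)\ge\alpha|X||V\setminus X|$ for all $X\subseteq V$. This does not imply robust outexpansion, as blow-ups of directed cycles show.

**Theorem 1.** For every $\alpha>0$ there are $C$ and $n_0$ such that every $\alpha$-cut-dense $d$-regular digraph $G$ on $n\ge n_0$ vertices has at least $d-C$ edge-disjoint Hamilton cycles. If $G$ is bipartite, it has a Hamilton decomposition.

**Corollary 2.** Fix $c>1/4$.

1. For large $N$, every $d$-regular bipartite oriented graph on $2N$ vertices with $d\ge cN$ has a Hamilton decomposition.
2. Every $d$-regular oriented graph on $n$ vertices with $d\ge cn$ has $d-O_c(1)$ edge-disjoint Hamilton cycles. This includes regular tripartite tournaments.

*Proof.* If $e(X)\le\kappa|X|^2$ and $|X|\le n/2$, then
$$e(X,V\setminus X)=e(V\setminus X,X)=d|X|-e(X)\ge |X|(d-\kappa n/2).$$
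Take $\kappa=1/4$ in part 1 and $\kappa=1/2$ in part 2. ∎

**Theorem 3.** Let $\varepsilon>0$ and let $N$ be large. Let $G$ be a $d$-regular bipartite digraph on $2N$ vertices. Suppose that $d>N/2$, or that $G$ is oriented and $d>N/4$. Then $G$ has $(1-\varepsilon)d$ edge-disjoint Hamilton cycles.

Theorem 3 proves [8, Conjecture 4.2] and gives the exact degree threshold in the main theorem of [8]. Disjoint unions of two complete bipartite digraphs, two regular bipartite tournaments, or two regular tournaments show that these degree thresholds are optimal. I do not decide whether a full decomposition exists at the exact thresholds of Theorem 3.

### Method and credit

We split the bipartite double of $G$ into expanding parts, following [5, 9], and distribute the edges between parts among $d$ small *seeds*. Most seeds are completed to Hamilton cycles by closing up path covers, in the spirit of [3, 8]. We arrange that the remaining edges form 1-factors whose cycles pass through prepared paths, and then merge these cycles by switches.

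The $K_{2,2}$- and $K_{2,3}$-switches, and the idea of making the leftover wind around a cyclic structure, come from [6]. Our chain of switches is related to the sorting-network method; see [10] and its references. The decomposition theorems of [4, 6] are not used.

## 2. Tools

We argue along sequences of digraphs with $n\to\infty$. Error terms are uniform over vertices and seeds, and *whp* means with probability $1-o(1)$.

We use König's theorems, Chernoff's bounds, and the bounded differences inequality for independent variables and for permutations. We also use the following three results.

**Robust outexpanders** [7]. For every $\gamma>0$ there is $\tau>0$ such that the following holds for all $0<\beta\le\tau$ and large $t$. A $t$-vertex digraph with minimum semidegree at least $\gamma t$ is Hamiltonian if, whenever $\tau t\le|X|\le(1-\tau)t$, at least $|X|+\beta t$ vertices have at least $\beta t$ inneighbours in $X$.

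**Directed linear arboricity** (Alon; see [1, §5.5]). A digraph of maximum semidegree $\Delta$ decomposes into $(1+o(1))\Delta$ linear forests, that is, unions of vertex-disjoint directed paths.

**Flow rounding.** A real flow with integer net outflow at each node can be rounded up or down on each arc without changing the net outflows. By induction, an integer flow $f$ whose net outflows are divisible by $s$ is a sum of $s$ such roundings of $f/s$.

A *$\sigma$-sample* is a random vertex set containing each vertex with probability $\sigma$. We require that the membership of each vertex is decided by one of a family of independent variables, each of which decides at most two vertices.

**Lemma 4.** Fix $\nu>0$. Let $H$ be a $\nu$-cut-dense graph or digraph on $h\to\infty$ vertices.

(a) Deleting at most $\nu h/8$ vertices, and then at most $\nu h/8$ edges at each vertex, leaves it $\nu/2$-cut-dense.

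(b) There are $\ell_0$ and $\gamma>0$, depending only on $\nu$, such that for all $x\ne y$ there are at least $\gamma h^{\ell-1}$ paths from $x$ to $y$ of some common length $\ell\le\ell_0$.

(c) Let $U$ be a $\sigma$-sample, with $\sigma>0$ fixed. With probability $1-o(1/h)$, every $U'$ with $|U\triangle U'|=o(h)$ induces a $\nu'$-cut-dense (di)graph, where $\nu'>0$ depends only on $\nu$. Moreover, $U'$ contains a proportion $\sigma$ of $V(H)$ and of each neighbourhood, up to an error $o(h)$.

(d) Keeping each edge independently with probability $p=\Omega(1)$ whp gives a $p\nu/2$-cut-dense (di)graph.

(e) The union of two $\Omega(1)$-cut-dense graphs of order $O(h)$ with $\Omega(h)$ common vertices is $\Omega(1)$-cut-dense.

*Proof.* (a) A cut whose smaller side has size $a$ retains at least $\nu a(h-a)-\nu ah/4\ge\nu a(h-a)/2$ edges.

(b) Let $X_1$ be the outneighbourhood of $x$. Obtain $X_{j+1}$ from $X_j$ by adding all vertices with at least $\nu^3h/12$ inneighbours in $X_j$.

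If at least $\nu h/3$ vertices lie outside $X_j$, then at least $\nu^3h^2/6$ edges leave $X_j$, so at least $\nu^3h/12$ vertices are added. Otherwise the minimum degree gives $X_{j+1}=V(H)$. Hence the process takes boundedly many steps.

By induction and pigeonholing on lengths, each $y\in X_j$ is reached by $\Omega_\nu(h^{\ell-1})$ walks of some length $\ell\le j$. For $y\neq x$, only $O(h^{\ell-2})$ of them are not paths.

(c) The conclusion of (b) conversely implies cut-density. Indeed, for a cut $(X,Y)$, some length $\ell$ serves at least $|X||Y|/\ell_0$ pairs, and each edge lies on at most $2\ell h^{\ell-1}$ paths of that length.

By bounded differences, with the stated probability every pair retains at least $(\gamma-o(1))(\sigma h)^{\ell-1}$ paths with interior in $U$. Changing $o(h)$ vertices destroys $o(h^{\ell-1})$ of these. The size estimates also follow from bounded differences.

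(d) A cut with smaller side of size $a$ fails with probability $e^{-\Omega(ah)}$. Take a union bound.

(e) Let $(X,Y)$ be a cut in which $Y$ contains at least half of the common vertices. One of the two graphs contains at least half of $X$, and it supplies $\Omega(h|X|)$ edges across the cut. ∎

Call a bipartite graph on $h$ vertices *$(\nu,\beta)$-good* if it is $\nu$-cut-dense and any two degrees differ by at most $\beta h$.

**Lemma 5.** For every $\nu>0$ there is $\beta=\beta(\nu)>0$ with the following property. Let $H$ be $(\nu,\beta)$-good, with sides $P,P'$ of the same large size $t$. For every bijection $\pi:P'\to P$, some perfect matching of $H$ forms a single cycle together with $\pi$.

*Proof.* Take $\tau$ from [7] for $\gamma=\nu$, and let $\beta<\nu\tau^2/8$. Let $X\subseteq P$ with $\tau t\le|X|\le(1-\tau)t$. Let $Y$ be the set of vertices with at least $2\beta t$ neighbours in $X$.

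Suppose that $|Y|\le|X|+2\beta t$. We have $e(X,P'\setminus Y)\le2\beta t^2$, and comparing the degree sums of $X$ and $Y$ gives $e(P\setminus X,Y)\le6\beta t^2$. So fewer than $\nu\tau^2t^2$ edges leave $X\cup Y$, a contradiction.

Now direct $H$ from $P$ to $P'$, identify each $y\in P'$ with $\pi(y)$, and delete loops. The result is Hamiltonian by [7]. ∎

**Lemma 6.** Let $H$ be a $\nu$-cut-dense bipartite graph on $h$ vertices, with edge weights in $[1/3,2/3]$. Let $f:V(H)\to\mathbb Z$ have equal sums on the two sides, and differ from the weighted degree by at most $\nu h/6$ at each vertex. Then $H$ has a spanning subgraph with degrees $f$.

*Proof.* We correct the degrees by a flow with capacity $1/3$ in either direction on each edge. The demands sum to zero. A set $X$ with $|X|\le h/2$ has net demand of absolute value at most $\nu h|X|/6$, which is at most the capacity of its cut. So the flow exists by max-flow min-cut. The corrected weights lie in $[0,1]$, and flow rounding finishes the proof. ∎

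## 3. Parts and seeds

Throughout, $G$ is a $d$-regular digraph on an $n$-element set $V$, with $d=\Omega(n)$. We pass to subsequences freely.

Each vertex $v$ has two *ports*, $v^+$ and $v^-$. The *double* of $G$ is the bipartite graph with an edge $u^+v^-$ for each edge $uv$ of $G$. We identify the two edge sets. For a set $U$ of ports, $G[U]$ denotes the induced subgraph of the double. A matching in the double is a vertex-disjoint union of paths and cycles in $G$.

### Parts

Suppose the ports are partitioned into parts $K_1,\dots,K_k$ of size $\Omega(n)$, with $o(n^2)$ edges between parts. By regularity, each part has at least $d-o(n)$ ports of each sign. So $k$ is bounded, and we choose it maximal over all subsequences.

For $\delta\to0$ sufficiently slowly, only $o(n)$ ports have more than $\delta n$ neighbours outside their part. Move each of these to a part containing at least $d/k$ of its neighbours. Every $G[K_c]$ now has minimum degree $\Omega(n)$.

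Every $G[K_c]$ is also $\Omega(1)$-cut-dense. Otherwise it has a cut of density $o(1)$ along a subsequence. Both sides have linear size by the minimum degree, contradicting the maximality of $k$.

Edges within parts are *internal*, and the others are *cross edges*. Let $b_c$ be the number of $+$ ports minus the number of $-$ ports in $K_c$. For a *type* $t=(a,c)$ with $a\ne c$, let $E_t$ be the set of edges $uv$ with $u^+\in K_a$ and $v^-\in K_c$. By regularity,
$$\text{the numbers }|E_t|\text{ form a flow on }[k]\text{ with net outflow }db_c\text{ at }c.\tag{1}$$
In particular, $b_c=o(n)$. We may assume that each $|E_t|$ is constant or tends to infinity. In the first case the type and its edges are *rare*.

### Classes

The *class* $V_{ac}$ consists of the vertices $v$ with $v^-\in K_a$ and $v^+\in K_c$. We may assume that each $|V_{ac}|/n$ converges. Call the class *large* if the limit is positive.

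Let $\Sigma$ be the digraph on $[k]$, with loops allowed, whose arcs are the large classes. The limits form a circulation because $b_c=o(n)$. Hence every component of $\Sigma$ is strongly connected.

### Exceptional vertices

Give a vertex $v$ the weight $\sum_t\deg_{E_t}(v)/|E_t|$, summed over the nonempty types. The total weight is at most $2k^2$. Choose $\omega\to\infty$ with $\omega=o(n)$ and $\omega\sum_t|E_t|=o(n^2)$.

Let $V_0$ consist of the vertices that have weight at least $\omega/n$ or lie in no large class. Then $|V_0|=o(n)$. Put $V'=V\setminus V_0$.

Let $E_0$ consist of the cross edges and all edges meeting $V_0$. Each vertex of $V'$ meets $o(n)$ edges of $E_0$, and $o(|E_t|)$ edges of each $E_t$.

Let $G'$ be the digraph $G-E_0$ on $V'$, and let $K'_c$ be the set of ports of $V'$ in $K_c$. Each $G'[K'_c]$ is $\Omega(1)$-cut-dense, with all degrees $d-o(n)$.

The components of $\Sigma$ partition $V'$ into sets of linear size, and every edge between two of these sets is a cross edge. Therefore, **if $G$ is $\Omega(1)$-cut-dense, then $\Sigma$ is connected.**

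### Joining paths

Consider a family of vertex-disjoint paths. Single vertices are allowed, and the edges need not belong to $G$. A path from $x$ to $y$ has *free ports* $x^-$ and $y^+$. The family is *linked* if joining the parts of $x^-$ and $y^+$, for every path, gives a connected graph on $[k]$.

The next lemma is essentially [9, Lemma 4.1].

**Lemma 7.** Let $U$ be the set of free ports of a linked family, and let $Q\subseteq G'$. Suppose that, for some fixed $\nu$, each $Q[U\cap K_c]$ is $(\nu,\beta(\nu))$-good and has sides of equal size $\Omega(n)$. Then edges of $Q$ join the paths into one cycle.

*Proof.* By Lemma 5, choose a perfect matching in each $Q[U\cap K_c]$. This joins the paths into cycles.

For $c=1,\dots,k$ in turn, remove the matching in $K_c$. Use Lemma 5 to replace it so that the resulting paths form one cycle. Each step only merges the vertex sets of cycles. At the end, for each $c$, all paths with a free port in $K_c$ lie on one cycle. As the family is linked, there is only one cycle. ∎

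### Seeds

A matching in the double is *balanced* if, in every part, it leaves equally many ports of each sign uncovered. Adding internal edges preserves this property.

A *seed* is a balanced matching $S\subseteq E_0$ of size $o(n)$ that covers all ports of $V_0$. It is *linked* if its maximal paths in $G$, including isolated vertices, form a linked family. A *completion* of $S$ is a 1-factor of $G$ that contains $S$ and has exactly one cycle besides the cycles of $S$. So a completion of an acyclic seed is a Hamilton cycle.

If $\Sigma$ is connected, every family with a one-vertex path in each large class is linked. In particular, every seed is then linked.

**Lemma 8.** Let $r=\Omega(n)$ be an integer with $r\le d/200$. Put $r_1=r_2=r$, and split $d-2r$ as evenly as possible into integers $r_3,\dots,r_6$. Fix $\zeta\in[1/4,1/2]$. Choose disjoint random sets $Z_1,Z_2\subseteq V'$ by placing vertices independently, with probability $\zeta$ for each set.

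Whp, $E_0$ has a partition into $d$ seeds, arranged in six groups of sizes $r_1,\dots,r_6$, with the following properties.

- **(S1)** For $j=1,2$, all edges of group $j$ have both ends in $V_0\cup Z_j$.
- **(S2)** A set $V_*$ of $O(1)$ vertices contains every directed cycle formed by edges of a single group.
- **(S3)** Let $E\subseteq E_0$ and $X\subseteq V'$ be given in advance. Group $j$ contains $(r_j/d)|E|+o(|E|+n)$ edges of $E$. For every $v\in V_0$, it contains a proportion $r_j/d$ of the edges between $v$ and $X$, up to an error $o(n)$.

*Proof.* **Owners.** Enumerate $V$ as $v_1,v_2,\dots$, starting with $V_0$ in order of nonincreasing weight. The *owner* of an edge is its later end.

A vertex $v_i\in V_0$ has weight at most $2k^2/i$. So the number of edges of $E_t$ that it owns is at most
$$\min\{2i,\;2k^2|E_t|/i\}\le2k|E_t|^{1/2}.$$
Thus every vertex owns $o(|E_t|)$ edges of each non-rare type $t$. Every vertex also owns $o(n)$ edges of $E_0$.

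**A random assignment.** Construct three independent linear orders $<_0,<_1,<_2$. Each is built by inserting $v_1,v_2,\dots$ successively at the left or right end, according to fair coins. Every set $\{v_1,\dots,v_i\}$ is then an interval. Whether an edge points forward is decided by its owner's coin.

An edge of $E_0$ is *eligible*

- for group $j\in\{1,2\}$ if it points forward in $<_0$ and has both ends in $V_0\cup Z_j$;
- for group 3 or 4 according as it points forward or backward in $<_1$;
- for group 5 or 6 according as it points forward or backward in $<_2$.

Consider an edge with $a$ ends in $V'$. Assign it to each eligible group $j\le2$ with probability $2\zeta^{-a}r/d\le1/4$, these events being disjoint. Otherwise assign it by a fair coin to one of its two eligible groups among $3,\dots,6$. Overall, it enters group $j$ with probability $r_j/d+o(1)$.

The *outcome* of an edge is its group together with its list of eligible groups. Two edges have independent outcomes unless they share an owner or an end in $V'$. By Chebyshev's inequality, whp the number of edges with any given outcome is within $o(|E_t|)$ of its mean in each non-rare $E_t$, and within $o(|E|+n)$ of its mean in $E$.

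The edges from one port of $V_0$ to $V'$ have mutually independent outcomes. By Chernoff's bound, the same concentration holds with error $o(n)$ at all these ports simultaneously, for the internal edges, for the cross edges, and for the edges to $X$.

**Correcting the types.** Apply flow rounding to (1), splitting off the six groups successively. This gives nonnegative integers
$$n_{tj}=r_j|E_t|/d+O(1),\qquad \sum_jn_{tj}=|E_t|,$$
such that the flow $(n_{tj})_t$ has net outflow $r_jb_c$ at $c$. Reassign the rare edges according to these numbers, ignoring eligibility.

Now let $t$ be non-rare. Suppose that $j\ne j'$ and that $\{j,j'\}$ is none of $\{1,2\},\{3,4\},\{5,6\}$. Then $\Omega(|E_t|)$ edges of $E_t$ lie in group $j$ and are eligible for $j'$. Such pairs connect the six groups. So five transfers along a spanning tree, each of $o(|E_t|)$ eligible edges, make all the counts equal to $n_{tj}$.

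Choose each transferred set uniformly among the available edges. Whp this moves $o(n)$ edges at each port of $V_0$, by hypergeometric concentration. Whp it moves $o(|E|)$ edges of $E$, by Markov's inequality.

**Correcting the degrees.** Each port of $V_0$ now has degree $r_j+o(n)$ in group $j$. It has $\Omega(n)$ internal edges to $V'$, and these edge sets are disjoint for different ports. The same random transfers within these sets make its degree in group $j$ exactly $r_j$. Properties (S1) and (S3) now hold whp.

The ends of rare edges have weight $\Omega(1)$. So they lie in an initial segment $V_*$ of the enumeration, of bounded size. In each group, all edges not inside $V_*$ point the same way in an order in which $V_*$ is an interval. This gives (S2).

**Splitting a group.** Form a network whose nodes are the ports, together with two nodes $c,\hat c$ for each part. For each edge $uv$ of group $j$, with $u^+\in K_a$ and $v^-\in K_c$, send one unit along
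$$a\to\hat a\to u^+\to v^-\to c.$$
The net outflow is $r_jb_c$ at $c$ and zero at the other nodes. Write this flow $f$ as a sum of $r_j$ roundings of $f/r_j$.

Each rounding sends at most one unit through each port, and exactly one through each port of $V_0$. So it gives a matching covering the ports of $V_0$. The matching is balanced because its net outflow at $c$ is $b_c$. The arcs $c\to\hat c$ bound its size by $|E_0|/r_j+k=o(n)$. ∎

### The bipartite case

Suppose that $G$ has bipartition $(A,B)$. Each part is connected, so it lies in $A^+\cup B^-$ or in $B^+\cup A^-$. Each seed therefore splits into two *half-seeds*: a matching directed from $A$ to $B$, and a matching directed from $B$ to $A$. The union of any two half-seeds of opposite kinds is a seed.

Only $O(1)$ half-seeds have an edge inside $V_*$. Re-pair the half-seeds within each group so that no two of these are paired. By (S2),
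$$\text{if }G\text{ is bipartite, all seeds in Lemma 8 can be taken acyclic.}\tag{2}$$

## 4. Completing almost all seeds

**Lemma 9.** Let $\Gamma$ be a spanning subdigraph of $G'$ with all semidegrees $D+o(n)$, such that each $\Gamma[K'_c]$ is $\Omega(1)$-cut-dense. Fix $\varepsilon>0$. Given at most $D$ edge-disjoint linked seeds, all but at most $\varepsilon n$ of them have pairwise edge-disjoint completions using edges of $\Gamma$.

*Proof.* Reserve each edge of $\Gamma$ with probability $\varepsilon/2$, forming $Q$. By Lemma 4(d), we may assume that each $Q[K'_c]$ is $\Omega(1)$-cut-dense with degrees $\varepsilon D/2+o(n)$.

Decompose $\Gamma-Q$ into $(1-\varepsilon/2)D+o(n)$ linear forests. Each port of $V'$ is missed by $o(n)$ forests. After discarding $o(n)$ forests, each remaining forest misses $o(n)$ ports.

Pair as many seeds $S_i$ as possible with distinct forests $P_i$, uniformly at random. At most $\varepsilon n$ seeds remain unpaired. Delete from $P_i$ every edge that shares a vertex with an edge of $S_i$.

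An edge of $G'$ meets only $o(n)$ seeds, so it is deleted with probability $o(1)$. By bounded differences, we can fix a pairing in which each port of $V'$ is missed by only $o(n)$ of the resulting forests $P_i$. Each $P_i$ still misses only $o(n)$ ports.

Let $\sigma>0$ be a sufficiently small constant, and process the pairs in turn. At step $i$, delete each edge of $P_i$ independently with probability $\sigma$, obtaining $P'_i$. Let $U_i$ be the set of ports not covered by $S_i\cup P'_i$.

Up to $o(n)$ ports, $U_i$ is a $\sigma$-sample. It has equally many ports of each sign in each part. With probability $1-o(1/n)$, every large class contains an isolated vertex of $S_i\cup P'_i$. Its paths are then linked, since they also include all nontrivial paths of $S_i$.

Whp each port lies in at most $2\sigma n$ of the sets $U_i$. Suppose that this bound holds for the steps before $i$, and let $Q_i$ be the unused part of $Q$. By Lemma 4(a), each $Q_i[K'_c]$ is $(\nu_1,O(\sigma))$-good, with $\nu_1>0$ and the implicit constant independent of $\sigma$.

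The deletions at step $i$ are independent of $Q_i$. So by Lemma 4(c), with probability $1-o(1/n)$ each $Q_i[U_i\cap K_c]$ is $(\nu_1',O(\sigma))$-good, again with constants independent of $\sigma$. For small $\sigma$, Lemma 7 extends $S_i\cup P'_i$ to a completion of $S_i$ using $Q_i$. Thus whp all steps succeed. ∎

## 5. Proof of Theorem 1

If the theorem fails, there is a sequence of $\alpha$-cut-dense regular digraphs with $n\to\infty$ of one of two kinds. Either the number of missing Hamilton cycles tends to infinity, or all the digraphs are bipartite and have no Hamilton decomposition. Apply Section 3 to this sequence. Then $\Sigma$ is connected.

We shall find edge-disjoint completions of **all** $d$ seeds from Lemma 8. By (S2), only $O(1)$ seeds contain a cycle. By (2), none does in the bipartite case. This gives the required contradiction.

Fix $\nu>0$ such that $d\ge\nu n$, every large class has at least $\nu n$ vertices in $V'$, and $G'$ and all $G'[K'_c]$ are $\nu$-cut-dense. Choose an integer $m$ and constants
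$$\varepsilon\ll\mu\ll\eta\ll1/m\ll\nu,$$
each sufficiently small in terms of those to its right. Put $r=3\lfloor\eta n\rfloor$ and $q=\lfloor\mu n\rfloor$.

### Step 1: layers

Place the vertices of $V'$ independently and uniformly in layers $L_1,\dots,L_{3m}$. Layer indices are taken modulo $3m$. Partition the ports of $V'$ into *blocks* $T_i=L_i^+\cup L_{i+2}^-$, and put
$$W_1=\bigcup_{i=1}^{m}T_i,\qquad W_0=\bigcup_{i=m+1}^{2m}T_i,\qquad W_2=\bigcup_{i=2m+1}^{3m}T_i.$$

For $j=1,2$, let $Z_j$ be the set of vertices with both ports in $W_j$. A *source* of $W_j$ is a vertex with only its $+$ port in $W_j$. A *sink* has only its $-$ port there. Explicitly:

| | sources | $Z_j$ | sinks |
|---|---|---|---|
| $j=1$ | $L_1\cup L_2$ | $L_3\cup\dots\cup L_m$ | $L_{m+1}\cup L_{m+2}$ |
| $j=2$ | $L_{2m+1}\cup L_{2m+2}$ | $L_{2m+3}\cup\dots\cup L_{3m}$ | $L_1\cup L_2$ |

Apply Lemma 8 with $\zeta=(m-2)/(3m)$, and apply (2) if $G$ is bipartite. This gives seeds $S_1,\dots,S_d$, whose indices we call *colours*. We may assume that each class is split evenly among the layers up to $o(n)$, and that Lemma 4(c) holds for the boundedly many samples used below.

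We now move $o(n)$ vertices between layers, without shrinking $Z_1$ or $Z_2$, so that
$$(W_0\cup W_{3-j})\cap K_c\text{ has equally many ports of each sign, for all }c\text{ and }j=1,2.\tag{3}$$

First move vertices into $L_{m+3}$ until the three sets of sources and sinks in the table have a common size $w=2n/(3m)+o(n)$. For each $j$, the discrepancies in (3), counted as $+$ ports minus $-$ ports, then form an integer vector with sum zero and entries $o(n)$.

Moving a vertex of $V_{ac}$ from $L_{m+3}$ into a layer of $Z_j$ adds $\mathbf e_a-\mathbf e_c$ to this vector. It does not affect the vector for $3-j$. As $\Sigma$ is strongly connected, $o(n)$ such moves give (3).

### Step 2: a reservoir

Choose disjoint subdigraphs $R',R''\subseteq G'$ at random, treating edges independently.

- Let $1\le i,i'\le3m$ with $|i-i'|\le1$. An edge from a $+$ port of $T_i$ to a $-$ port of $T_{i'}$ enters $R'$ with probability $m(r+q)/d$. This probability is doubled when $i=i'\in\{1,3m\}$.
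- For $m<i\le2m$, an edge inside $T_i$ enters $R''$ with probability $3mr/d$.

Fix a typical outcome. Up to $o(n)$, each port has $R'$-degree $r+q$, with $(r+q)/3$ edges to each adjacent block. Each port of $W_0$ has $R''$-degree $r+o(n)$. No edge of $R=R'\cup R''$ joins $W_1$ to $W_2$.

Apply Lemma 4(c) and (d) to the pieces $G'[(L_i^+\cup L_{i'+2}^-)\cap K_c]$, and combine the pieces using (e). It follows that $R'[K'_c]$ and $R'[W_0\cap K_c]$ are $\nu_2$-cut-dense, where $\nu_2>0$ is independent of $\mu$ and $\varepsilon$.

We also have
$$R[W_0\cup W_1]\text{ and }R[W_0\cup W_2]\text{ contain no directed cycle of }G.\tag{4}$$
Indeed, each edge of the first increases the layer index. The same holds for the second if we number $L_1,L_2$ as $3m+1,3m+2$.

### Step 3: strands and switches

For $a\in\{2,3\}$, a *switch* for $a$ colours consists of distinct vertices $x,y,z_1,\dots,z_a$ and all edges from $\{x,y\}$ to $\{z_1,\dots,z_a\}$. The $h$-th colour receives $xz_h$ and $yz_{h+1}$, with indices modulo $a$. *Flipping* the switch gives that colour $xz_{h+1}$ and $yz_h$ instead, for every $h$. A flip preserves the total edge set and the ports covered by each colour.

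Let $j\in\{1,2\}$, and split the $r$ colours of group $j$ into triples. For each triple $(i_1,i_2,i_3)$ in turn, do the following with previously unused edges of $G'-R$.

1. For each *position* $p\in[w-1]$, choose three switches in $Z_j$, for the colour sets $\{i_1,i_2\}$, $\{i_2,i_3\}$ and $\{i_1,i_2,i_3\}$. All $3(w-1)$ switches are vertex-disjoint from one another and from the edges of the three seeds.

2. For each colour $i$ of the triple, construct $w$ vertex-disjoint paths, called *strands*, from the sources of $W_j$ to its sinks. Their interiors lie in $Z_j$, and they share no vertex with an edge of $S_i$. Strand $p$ first traverses the $y$-edges of colour $i$ at position $p-1$, and then its $x$-edges at position $p$. Nonexistent positions are omitted. Strands $p$ and $p+1$ traverse the switches at position $p$ in the same order.

3. For each colour $i$ of the triple, replace the first edge $uv$ of strand 1 by a path from $u$ to $v$. Its interior consists of all nontrivial paths of $S_i$, together with all vertices of $Z_j$ not yet met by an edge of colour $i$.

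We check that this is possible. At any time, $O(r)$ edges at each vertex are unavailable. In items 1 and 2 we use connecting paths of bounded length, so only $O(n/m)$ vertices must be avoided. The implicit constants depend only on $\nu$.

By Lemma 4(c) and (a), the available digraph on $Z_j$, together with the ends of the required connection, is cut-dense with a constant depending only on $\nu$. It has $\Omega(n^2)$ edges, so it contains the next switch by the Kővári–Sós–Turán theorem. Lemma 4(b) gives each connecting path.

For item 3, apply Lemma 7 to the paths and vertices to be inserted, together with an auxiliary one-edge path from $v$ to $u$. This family has a one-vertex path in each large class, so it is linked. Its free ports are the ports of $W_j$ left uncovered by colour $i$ after $uv$ is removed.

In each part these ports are equally divided between the two signs. This follows from (3), since $S_i$ is balanced and the strands use internal edges. They comprise all but $O(n/m)$ ports of $W_j$. So in each part they induce an available graph that is $(\nu_3,O(1/m))$-good, with $\nu_3$ depending only on $\nu$. Hence Lemma 7 applies, and deleting the auxiliary edge gives the required path.

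Let $J_i$ be the resulting edge set of colour $i$, including any cycles of $S_i$. Then $J_i\supseteq S_i$, and $J_i$ covers exactly $W_j$ and the ports of $V_0$. It consists of $w$ strands and the cycles of $S_i$.

### Step 4: completing the other $d-2r$ seeds

Let $\Gamma=G'-R-\bigcup_iJ_i$. All its semidegrees are $D+o(n)$, where $D=d-2r-q$. Each $\Gamma[K'_c]$ is $\nu/2$-cut-dense.

Use Lemma 9 to complete exactly $D-\lceil\varepsilon n\rceil$ seeds from groups $3,\dots,6$. The unused part of $\Gamma$ has maximum semidegree at most $2\varepsilon n$. Between $q$ and $2q$ seeds of these groups remain.

Assign the unused edges of $\Gamma$ greedily to the remaining seeds. Each seed is to receive at most $\lceil\sqrt\varepsilon n\rceil$ edges, vertex-disjoint from each other and from the edges of the seed. For a given edge, at most
$$o(n)+8\varepsilon n+2\sqrt\varepsilon n<q$$
seeds are forbidden, so the assignment succeeds.

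Complete these enlarged seeds one at a time, using Lemma 7 and unused edges of $R'$. At most $2q$ edges of $R'$ have been used at any port, and each enlarged seed covers $O(\sqrt\varepsilon n)$ ports. So the relevant graphs are $(\nu_2/2,O(\mu))$-good, and the lemma applies.

We now have $d-2r$ edge-disjoint completions. Together with the sets $J_i$, they cover every edge outside $R$.

### Step 5: factorising the remainder

Let $\Lambda\subseteq R$ consist of the unused edges. Since $G$ is regular, $\Lambda$ has degree exactly $r$ on $W_1\cup W_2$ and exactly $2r$ on $W_0$. At most $2q$ edges of $R$ at each port are missing from $\Lambda$.

We split $\Lambda$ into an $r$-regular graph $\Lambda_1$ on $W_0\cup W_2$ and an $r$-regular graph $\Lambda_2$ on $W_0\cup W_1$. Put all edges meeting $W_2$ into $\Lambda_1$. A port $x\in W_0$ then needs
$$f(x)=r-\deg_\Lambda(x,W_2)$$
further edges inside $W_0$. By (3), $f$ has equal sums on the two sides of each $W_0\cap K_c$.

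Give the $R'$-edges of $\Lambda[W_0]$ weight $1/2$, and weight its $R''$-edges as in the table. The degree entries have error $O(q)$.

| block of $x$ | $f(x)$ | weighted $R'$-degree | weight of $R''$-edges |
|---|---|---|---|
| $T_{m+1}$ | $r$ | $r/3$ | $2/3$ |
| $T_i$, $m+1<i<2m$ | $r$ | $r/2$ | $1/2$ |
| $T_{2m}$ | $2r/3$ | $r/3$ | $1/3$ |

Every weighted degree is $f(x)+O(q)$. Each $\Lambda[W_0\cap K_c]$ is $\nu_2/2$-cut-dense, and $\mu\ll\nu_2$. So Lemma 6 supplies the rest of $\Lambda_1$. Put $\Lambda_2=\Lambda-\Lambda_1$.

By König's theorem, $\Lambda_j$ splits into $r$ perfect matchings. Add one of them to $J_i$ for each colour $i$ of group $j$. This gives 1-factors $F_i$ of $G$. By (4), every cycle of $F_i$ uses an edge of $J_i$. Hence every cycle of $F_i$ either is a cycle of $S_i$ or contains a whole strand.

### Step 6: merging the cycles

Fix a colour $i$ of group 1 or 2, and a position $p$. Consider the subpaths of strands $p$ and $p+1$ that run from the first to the last switch edge at position $p$. Say they run from $u$ to $v$ and from $u'$ to $v'$.

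After any flips, these are still two disjoint paths with the same combined vertex set. If an even number of the switches of colour $i$ at position $p$ are flipped, the paths have the same ends as before. If the number is odd, they run from $u$ to $v'$ and from $u'$ to $v$. In the odd case we call $p$ *crossed* for $i$.

To count cycles, we may regard each of these subpaths as a single edge. Mark a vertex on each strand $p$, after its subpath for position $p-1$ and before its subpath for position $p$.

For $p=1,\dots,w-1$ in turn, cross position $p$ exactly if marks $p$ and $p+1$ currently lie on different cycles. This merges those two cycles and leaves the others unchanged. At the end all marks lie on one cycle. So some set of crossed positions turns $F_i$ into a completion of $S_i$.

These sets can be realised for all colours simultaneously. For each triple and position, the three switches change the three parities by $(1,1,0)$, $(0,1,1)$ and $(1,1,1)$, and these vectors span $\mathbb F_2^3$.

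Flips preserve the total edge set, so all $d$ seeds now have edge-disjoint completions. This proves Theorem 1. ∎

## 6. Proof of Theorem 3

Consider any sequence of digraphs as in Theorem 3, with bipartition $(A,B)$ and $n=2N\to\infty$. Fix a small $\varepsilon>0$. It suffices to find $d-13\varepsilon n$ edge-disjoint Hamilton cycles along a subsequence.

Apply Section 3. By Lemma 9 with $\Gamma=G'$, it is enough to find $d-12\varepsilon n$ edge-disjoint seeds that are linked and acyclic. If $\Sigma$ is connected, Lemma 8 provides them. So assume that it is not.

We have $e(X)\le\kappa|X|^2$ for all $X\subseteq V$, where $\kappa=1/2$ in the first case of the theorem and $\kappa=1/4$ in the second. In both cases $d/\kappa>n/2$. The vertex set belonging to a component of $\Sigma$ sends out $o(n^2)$ edges, so it has size at least $d/\kappa-o(n)$. Hence there are exactly two such sets $X',Y'$, which we call the *sides*. A seed is linked exactly when one of its maximal paths has an end on each side.

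In this section, a *cut* is a set $X\subseteq V$ with $X\cap V'=X'$. An edge *crosses* $X$ if it has exactly one end in $X$. All such edges lie in $E_0$. A cut is *even* if $|X\cap A|=|X\cap B|$.

### Step 1: even cuts have many edges

Let the smaller of an even cut and its complement have $2a\le N$ vertices. The number of edges leaving it is at least
$$2a(d-a)\ge2d-2\quad\text{or}\quad a(2d-a)\ge2d-1$$
in the two cases, because $a<d$ or $a<2d$, respectively. Equally many edges enter it. So at least $4d-4$ edges cross each even cut.

Let $X_0$ be the cut that places each vertex of $V_0$ with a side to which it has the most edges. Apply Lemma 8, using $X'$ and the set of edges crossing $X_0$ in (S3). Fix one of the six groups, and let $s=\Omega(n)$ be its number of seeds. We claim that
$$\text{every even cut is crossed by at least }4s-o(n)\text{ edges of the group.}\tag{5}$$

By (S3), each vertex of $X\triangle X_0$ has at least $s-o(n)$ group edges to $V'$ that cross $X$. This proves (5) when $|X\triangle X_0|\ge4$.

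Otherwise, up to $o(n)$ edges, the edges crossing $X$ are obtained from those crossing $X_0$ by adding and removing at most six stars, each joining a vertex of $V_0$ to one side. By (S3), the group has its proportional share of each of these sets. So (5) follows from the bound $4d-4$.

It remains to form $s-2\varepsilon n$ edge-disjoint linked acyclic seeds from the edges of this group.

### Step 2: spreading the crossing edges

A half-seed *avoids* a cut if none of its edges crosses it. In that case the cut is even: the half-seed matches equally many vertices of $X\cap A$ and $X\cap B$, and balance says that it leaves equally many unmatched.

Let $z(X)$ be the number of the group's $2s$ half-seeds that avoid $X$. For distinct cuts,
$$z(X)+z(\widetilde X)\le2s+o(n).\tag{6}$$
To see this, fix $v\in X\triangle\widetilde X\subseteq V_0$. A half-seed avoiding both cuts matches $v$ within $X\triangle\widetilde X$, and $v$ has only $o(n)$ edges to $V_0$.

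We now modify the half-seeds so that
$$z(X)\le s+\varepsilon n\quad\text{for every cut }X.\tag{7}$$

Suppose that $z(X)>s+\varepsilon n$. Then more than $\varepsilon n$ half-seeds of each kind avoid $X$, and fewer than $s-\varepsilon n$ half-seeds do not. By (5), some half-seed $M$ has five edges crossing $X$.

Choose a half-seed $M_0$ of the same kind that avoids $X$ and joins none of the ten ports of these five edges to a port covered by $M$. The second condition excludes at most $10|M|=o(n)$ choices.

In the double, direct $M$ from $+$ to $-$, and direct $M_0$ from $-$ to $+$. Their union consists of directed paths and cycles. The five edges lie in five different paths.

Represent each path by an arc from the part of its first port to the part of its last port. By balance, every part has equal in- and outdegree in this auxiliary multidigraph. At most four parts are involved, since each has at least $d-o(n)$ ports of each sign and $N<4d$. So the arc of one of the five paths lies on a directed cycle of at most four arcs, possibly a loop.

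Exchange $M$ and $M_0$ on the paths of this cycle. Balance is preserved because the arcs form a cycle. The ports of $V_0$ remain covered because they are not ends of paths. Both new matchings have an edge crossing $X$, so $z(X)$ decreases by exactly one.

Repeat with the same $X$ until $z(X)=\lfloor s+\varepsilon n\rfloor$. Then (6) gives (7) for all other cuts.

The matchings still have size $o(n)$. Indeed, let $b$ bound their initial sizes. An exchange changes a size by at most four. A matching plays the role of $M_0$ only at its first modification. Whenever it plays the role of $M$, it loses a crossing edge and gains none. So its size never exceeds $5(b+4)$.

### Step 3: pairing the half-seeds

Discard the $O(1)$ half-seeds with an edge inside $V_*$. By (S2), any two remaining half-seeds of opposite kinds form an acyclic seed. Call them *compatible* if this seed is linked.

Suppose that there are not $s-2\varepsilon n$ disjoint compatible pairs. By König's theorem, there are families $\mathcal M,\mathcal M'$ of opposite kinds, with no compatible pair, such that
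$$|\mathcal M|+|\mathcal M'|>s+\varepsilon n.$$
Both families have size greater than $\varepsilon n$. We find one cut avoided by all their members, contradicting (7).

For $M\in\mathcal M$, $M'\in\mathcal M'$ and $v\in V$, both ends of the maximal path of $M\cup M'$ through $v$ lie on the same side. Call this side $\chi_{M,M'}(v)$.

Let $v\in V_0$, and write $M(v)$ and $M'(v)$ for its partners. The vertices $M'(v)$ are distinct for distinct $M'$. So for each fixed $M$ and all but $o(n)$ choices of $M'$, the vertex $M'(v)$ is unmatched by $M$. It is then an end of the path through $v$, and lies on side $\chi_{M,M'}(v)$. The symmetric statement also holds.

Thus $M(v)$ and $M'(v)$ lie on the same side for all but $o(n^2)$ pairs. It follows that one side $\chi(v)$ contains $M(v)$ for all but $o(n)$ choices of $M$, and contains $M'(v)$ for all but $o(n)$ choices of $M'$.

For $v\in V'$, let $\chi(v)$ be its own side. Such a vertex is unmatched by all but $o(n)$ half-seeds, and whenever it is unmatched by $M$ or $M'$ it is an end of its path.

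In both cases, for **every** $v\in V$ and **every** $M\in\mathcal M$,
$$\chi_{M,M'}(v)=\chi(v)\quad\text{for all but }o(n)\text{ choices of }M'\in\mathcal M'.$$
Given an edge $uv\in M$, choose $M'$ for which this equality holds at both $u$ and $v$. These vertices lie on the same path, so $\chi(u)=\chi(v)$.

Hence every $M\in\mathcal M$ avoids the cut $\{v:\chi(v)=X'\}$. By symmetry, so does every $M'\in\mathcal M'$. This contradicts (7).

Each group therefore yields at least $s-2\varepsilon n$ linked acyclic seeds. Summing over the six groups gives $d-12\varepsilon n$, which proves Theorem 3. ∎
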